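\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\image}{im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}

\title{The Tits alternative for Bloch-Kato and 1-smooth pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

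\begin{abstract}
We prove a Tits alternative at every prime for pro-$p$ groups whose two-generated subgroups have
second cohomology spanned by cup products, and we list the groups of this kind without non-abelian
free subgroups (Theorem B). This covers all Bloch-Kato pro-$2$ groups. We then show that a pro-$p$
group satisfying Hilbert 90 modulo $p^2$ is free as soon as its cup product vanishes (Theorem C).
It follows that the alternative holds for all 1-smooth pro-$p$ groups, as conjectured by
Quadrelli. Finally, we construct finitely generated Bloch-Kato pro-$p$ groups which are neither
1-smooth nor of elementary type.
\end{abstract}

\maketitle

\section{Introduction}

A pro-$p$ group is \emph{Bloch-Kato} if all its closed subgroups have quadratic $\F_p$-cohomology.
By the Rost-Voevodsky theorem, the maximal pro-$p$ Galois group of a field containing a primitive
$p$th root of unity is an example. Extending work of R.~Ware \cite{ware}, C.~Quadrelli proved that
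for $p$ odd a Bloch-Kato pro-$p$ group $G$ either contains a non-abelian free pro-$p$ subgroup, or
is \emph{$\theta$-abelian} for some orientation $\theta\colon G\to\Z_p^\times$
\cite[Theorem B]{q1}. The latter means that $ghg^{-1}=h^{\theta(g)}$ for all $g\in G$ and
$h\in\ker(\theta)$. For $p=2$ this statement is false. It is known under further assumptions,
which exclude torsion and force the Bockstein homomorphism to vanish
(see \cite[Theorem 4.11]{q1} and \cite[Theorem 1.3]{qw}).

Galois groups also have a much more elementary property, which comes from Hilbert 90.
The pair $(G,\theta)$ is \emph{1-smooth} if the map
\begin{equation}\label{eq:h90}
H^1(U,\Z/p^n(1))\longrightarrow H^1(U,\F_p)
\end{equation}
is onto for all open subgroups $U$ and all $n\geq1$, where $G$ acts on $\Z/p^n(1)$ through $\theta$.
If this is required only for $n=2$, in which case $\theta$ need only be given modulo $p^2$, the pair
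is called \emph{$(1,1)$-cyclotomic}. These notions are due to C.~De Clercq and M.~Florence
\cite{df1,df2}. Quadrelli conjectured that the Tits alternative holds for 1-smooth pro-$p$ groups
\cite[Conjecture 1.5]{q3}. The 1-smooth groups have been determined among $p$-adic analytic groups
\cite{q2}, solvable groups \cite{q3,st} and right-angled Artin pro-$p$ groups \cite{sz}, and the
conjecture holds in these cases.

The purpose of this paper is to prove one alternative which covers both classes, for all primes and
all orientations. We begin with the groups on its solvable side. A pro-$p$ group is \emph{scalar} if
it has the form $A\rtimes C$, where $A$ is free abelian pro-$p$ of any rank and one of the following
holds:
\begin{itemize}
\item $C$ is trivial;
\item $C\cong\Z_p$, and a generator acts on $A$ as multiplication by a $p$-adic unit;
\item $p=2$, and $C\cong C_2$ acts on $A$ by inversion.
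\end{itemize}
An \emph{extended scalar} group is a product $E\times G_0$, with $G_0$ scalar and $E$ an elementary
abelian pro-$2$ group ($E=1$ if $p$ is odd). We say that $G$ has \emph{small torsion} if its elements
of finite order have order at most $2$. In Section~\ref{sec:meta} we prove the following.

\begin{thmA}
Let $G$ be a pro-$p$ group with small torsion. All two-generated subgroups of $G$ are metacyclic
if, and only if, $G$ is an extended scalar group. Every extended scalar group is Bloch-Kato.
\end{thmA}

For $p$ odd this is the known description of torsion-free locally powerful groups
(\cite[Theorem A]{q1}, \cite{cmq}). Call $G$ \emph{pairwise quadratic} if $H^2(K,\F_p)$ is spanned by
cup products of classes of degree one for every closed subgroup $K$ generated by at most two
elements. Bloch-Kato groups are pairwise quadratic.

\begin{thmB}
Let $p$ be any prime and let $G$ be a pairwise quadratic pro-$p$ group. Then exactly one of the
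following holds:
\begin{itemize}
\item[(i)] $G$ contains a closed non-abelian free pro-$p$ subgroup;
\item[(ii)] $G$ is an extended scalar group.
\end{itemize}
\end{thmB}

For $p$ odd the argument of \cite{q1} already works under this weaker hypothesis, so the new case of
Theorem~B is $p=2$. Our main result, which is new at every prime, is that the hypothesis follows from
Hilbert 90.

\begin{thmC}
Let $p$ be any prime and let $(G,\theta)$ be a $(1,1)$-cyclotomic pro-$p$ pair.
\begin{itemize}
\item[(i)] If the cup product $H^1(G,\F_p)\times H^1(G,\F_p)\to H^2(G,\F_p)$ is zero, then $G$ is a
free pro-$p$ group.
\item[(ii)] Every two-generated subgroup of $G$ is Bloch-Kato.
\item[(iii)] Either $G$ contains a closed non-abelian free pro-$p$ subgroup, or $G$ is scalar.
\end{itemize}
If moreover $(G,\theta)$ is 1-smooth, with $\image(\theta)\subseteq1+4\Z_2$ when $p=2$, then in the
second case of \textup{(iii)} the group $G$ is $\theta$-abelian.
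\end{thmC}

This proves Quadrelli's conjecture. (For $p=2$ the conjecture has to be read with the restriction on
$\image(\theta)$, because of the pro-$2$ Klein bottle group; part (iii) needs no restriction.) It also
removes from \cite[Theorem 1.3]{qw} both the Bloch-Kato hypothesis and cyclotomicity in degrees
above one. For Galois groups, part (i) is a special case of the Merkurjev-Suslin theorem. Our proof
is group-theoretic, and its main tool is Chouinard's projectivity criterion. The preprint \cite{df2}
states that $(1,1)$-cyclotomic pairs have the analogue of \eqref{eq:h90} modulo $p^2$ in all degrees;
we do not use it.

In the last section we show that the Bloch-Kato property does not imply Hilbert 90.

\begin{thmD}
For every element $w$ of the abstract free group on $z_1,\dots,z_m$, the pro-$p$ group
$G_w=\langle x,y,z_1,\dots,z_m\mid [x,y]=w\rangle$ is Bloch-Kato. The group
$\langle x,y,z\mid[x,y]=z^{p^2}\rangle$ is not $(1,1)$-cyclotomic for any $\theta$.
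\end{thmD}

Groups of elementary type are 1-smooth (see \cite{qw}). So the Elementary Type conjecture does not
extend to finitely generated Bloch-Kato groups, a possibility raised in \cite[\S5]{q1}. Theorem~D
also answers \cite[Question 1.5]{bq} positively for the family $\mathcal F_1$ of that paper.

Two related problems are not settled here: whether 1-smooth groups with more than two generators
are Bloch-Kato, and whether the alternative holds when only the cohomology of $G$ itself is
quadratic, as conjectured in \cite{qsv}.

\section{Preliminaries}

Subgroups are closed and generators are topological. We write $H^n(G)$ for $H^n(G,\F_p)$, $d(G)$ for
the minimal number of generators, $\Phi(G)$ for the Frattini subgroup and $G'$ for the commutator
subgroup. \emph{Two-generated} means $d(G)\leq2$, and \emph{metacyclic} means
procyclic-by-procyclic. The \emph{cup product of $G$} is the map $H^1(G)\times H^1(G)\to H^2(G)$.
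Recall that $G$ is free if, and only if, $H^2(G)=0$. Our reference for cohomology is \cite{nsw}.

Let $p=2$, let $0\neq\chi\in H^1(K)$ and let $U=\ker(\chi)$. The sequence
\begin{equation}\label{eq:gysin}
H^1(K)\xrightarrow{\res}H^1(U)\xrightarrow{\cores}H^1(K)\xrightarrow{\chi\cup}H^2(K)
\xrightarrow{\res}H^2(U)\xrightarrow{\cores}H^2(K)
\end{equation}
is exact, and its first map has kernel $\langle\chi\rangle$. Writing $\ann(\chi)$ for the annihilator
of $\chi$ in $H^1(K)$, we get
\begin{equation}\label{eq:d}
d(U)=d(K)-1+\dim\ann(\chi).
\end{equation}
The map $a\mapsto a^2$ on $H^1$ is the Bockstein homomorphism, so it commutes with corestriction.

The surjectivity of \eqref{eq:h90} passes to closed subgroups by taking direct limits. For $p=2$,
write $\theta\equiv(-1)^\varepsilon\bmod4$ with $\varepsilon\in H^1(G)$. The obstruction to lifting a
class $a$ to $\Z/4(1)$ is $a^2+\varepsilon a$. So $(G,\theta)$ is $(1,1)$-cyclotomic if, and only if,
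\begin{equation}\label{eq:eps}
a^2=\varepsilon a\qquad\text{for all }K\leq G\text{ and all }a\in H^1(K).
\end{equation}

We shall use the following published results.

\begin{fact}\label{fact}
\begin{itemize}
\item[(a)] \textup{(Chouinard \cite{ch})} Let $\Gamma$ be a finite group. An $\F_p[\Gamma]$-module, of
any dimension, is projective if it is projective over every elementary abelian $p$-subgroup.
\item[(b)] \textup{(Labute \cite{lab})} A Demushkin group on two generators has a presentation
$\langle x,y\mid x^q[x,y]\rangle$ with $q\in p\Z_p$. In particular it is metacyclic.
\item[(c)] \textup{(\cite[Theorem 11.4]{ddms})} A finitely generated pro-$p$ group has finite rank, and
so is $p$-adic analytic, if two consecutive terms $D_n$, $D_{n+1}$ of its Zassenhaus filtration
coincide.
\item[(d)] \textup{(Scheiderer \cite{sch})} A finitely generated pro-$p$ group with a free subgroup of
index $p$ is a free pro-$p$ product $H_0\amalg(C_p\times H_1)\amalg\dots\amalg(C_p\times H_m)$, with
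all $H_i$ free.
\item[(e)] \textup{(\cite[Theorem 5.2]{q1})} A free pro-$p$ product of two Bloch-Kato groups is
Bloch-Kato.
\end{itemize}
\end{fact}

\section{Groups with metacyclic two-generated subgroups}\label{sec:meta}

\subsection{Scalar groups}

\begin{prop}\label{prop:scalar}
Subgroups of extended scalar groups are extended scalar. Extended scalar groups are metabelian and
Bloch-Kato, and the two-generated ones are metacyclic.
\end{prop}

\begin{proof}
A subgroup $H$ of a scalar group $A\rtimes C$ splits over $H\cap A$, because $\Z_p$ is free and all
elements of $A\rtimes C_2$ outside $A$ are involutions. Hence $H$ is scalar. If $H\leq E\times G_0$,
then a retraction of $E$ onto $H\cap E$ shows that $H$ is the direct product of $H\cap E$ and a
subgroup of $G_0$. The assertions on metabelian and metacyclic groups are clear.

It remains to see that $H^\bullet(E\times G_0)$ is quadratic. As $H^\bullet(E)$ is a symmetric algebra,
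we may assume $E=1$. The ring $H^\bullet(A)$ is the exterior algebra on a basis $(t_i)$ of $H^1(A)$, and
each $t_i$ extends to a character of $A\rtimes C$ which is trivial on $C$. So the Hochschild-Serre
spectral sequence degenerates, and $H^\bullet(A\rtimes C)$ is a free $H^\bullet(C)$-module on the
square-free monomials in the $t_i$. For $p=2$ let $\varepsilon\in H^1(C)$ describe the action on $A$
modulo $4$. Then $t_i$ lifts to $\Z/4$ twisted by $\varepsilon$, so $t_i^2=\varepsilon t_i$. These
relations, graded commutativity and the relations of $H^\bullet(C)$ are quadratic, and they reduce every
product to the above basis.
\end{proof}

\begin{lem}\label{lem:list}
A metacyclic pro-$p$ group $K$ with small torsion is procyclic, or of the form $\Z_p\rtimes\Z_p$, or
$p=2$ and $K$ is one of $C_2\times C_2$, $\Z_2\times C_2$ and the dihedral group $\Z_2\rtimes C_2$. In
particular $K$ is extended scalar.
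\end{lem}

\begin{proof}
Let $K=\langle a,g\rangle$ with $\langle a\rangle$ normal. If $K/\langle a\rangle$ is infinite, the
extension splits and the claim follows. If $K$ is finite, it has exponent at most $2$. In the remaining
case $\langle a\rangle\cong\Z_p$ is open and $g$ acts on it as $\pm1$. If $g$ acts trivially, $K$ is
abelian and so is $\Z_p$ or $\Z_2\times C_2$. If $g$ acts as $-1$, a power of $g$ lying in
$\langle a\rangle$ is both fixed and inverted by $g$, hence trivial. Then $g$ is an involution and $K$ is
dihedral.
\end{proof}

By inspection, for such a group $K$ the subgroup $K'$ is procyclic and torsion-free, and $\dim K\leq2$,
with equality only for $\Z_p\rtimes\Z_p$. If $K$ contains an involution, then any two elements of
infinite order commute and have a common non-trivial power, and each involution centralizes or inverts
them.

\subsection{The torsion-free case}

As in \cite[\S3]{q1}, we pass to the Lie algebra.

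\begin{prop}\label{prop:tf}
A torsion-free pro-$p$ group $G$ whose two-generated subgroups are metacyclic is scalar.
\end{prop}

\begin{proof}
In Steps 1--3 we assume that $G$ is finitely generated.

\medskip
\textit{Step 1: the Lie algebra.} If $p$ is odd, the groups $\Z_p\rtimes\Z_p$ are powerful, so $G$ is
powerful and hence analytic. Let $p=2$. For $x,y\in G$ the group $\langle x,y\rangle'$ is generated by
$[x,y]$, so $[[x,y],y]\in\langle[x,y]^2\rangle\subseteq D_4(G)$. Thus $G/D_4(G)$ is a 2-Engel $2$-group,
and it has class at most $2$ by Levi's theorem. Since $D_3(G)=\gamma_3(G)D_4(G)$, Fact~\ref{fact}(c)
shows that $G$ is analytic.

Let $\fg$ be the $\Q_p$-Lie algebra of $G$, of dimension $n$, and let $\log\colon G\to\fg$ be the
logarithm. For $g\neq1$ the vector $\log g$ is non-zero and fixed by $\Ad(g)$. A subgroup acting
trivially on its own Lie algebra has open centre, hence finite commutator subgroup by Schur's theorem,
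and so it is abelian. In particular we may assume $n\geq2$.

If $\log g$ and $\log h$ are independent, they span the Lie algebra of $\langle g,h\rangle$. Therefore
every plane in $\fg$ is a subalgebra, and $\Ad(g)$ stabilizes every plane containing $\log g$. It follows
that
\begin{equation}\label{eq:Ad}
\Ad(g)\text{ acts on }\fg/\Q_p\log g\text{ as a scalar}\qquad(g\neq1).
\end{equation}
Likewise $\ad(u)$ acts on $\fg/\Q_pu$ as the scalar $\lambda(u)=\operatorname{tr}\ad(u)/(n-1)$, and hence
$[u,v]=\lambda(u)v-\lambda(v)u$ for all $u,v\in\fg$.

\medskip
\textit{Step 2: $\lambda\neq0$.} The hyperplane $I=\ker(\lambda)$ is $G$-invariant, and $G$ acts trivially
on $\fg/I$. The map $g\mapsto\lambda(\log g)=(n-1)^{-1}\log\det\Ad(g)$ is a non-trivial homomorphism, so
the elements with $\log g\notin I$ generate $G$. By \eqref{eq:Ad} they act on $I$ as scalars. Thus $G$
acts on $I$ through a character $\theta$ with infinite image. The group $A=\ker(\theta)$ has Lie algebra
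$I$, so it is abelian. As $\log$ embeds $A$ in $I$, we have $gag^{-1}=a^{\theta(g)}$ for $a\in A$. If
$\theta(g)=-1$, then $g^2\in A$ is inverted by $g$, which is impossible. Hence $\image(\theta)\cong\Z_p$
and $G\cong A\rtimes\Z_p$ is scalar.

\medskip
\textit{Step 3: $\lambda=0$.} Now $B=\ker(\Ad)$ is open and abelian. Assume $B\neq G$ and let $g\notin B$.
Since $\Ad(g)$ has finite order, it is not unipotent. By \eqref{eq:Ad} we have $p=2$, and $\Ad(g)$ is an
involution with fixed space $\Q_2\log g$.

Let also $h\notin B$. If $\log g$ and $\log h$ were independent, $\langle g,h\rangle$ would be a group
$\Z_2\rtimes\Z_2$ with abelian Lie algebra, so its adjoint image would have order at most $2$. But $g$ and
$h$ act on this Lie algebra with different fixed lines. So $\log g$ and $\log h$ are proportional. Then
$\Ad(gh)$ is unipotent, hence trivial, and $|G:B|=2$.

The group $\langle g,C_B(g)\rangle$ is torsion-free abelian of dimension one. We replace $g$ by a generator
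of it, so that $C_B(g)=\langle g^2\rangle$. For $b\in B$ write $b\cdot gbg^{-1}=g^{2k}$ with $k\in\Z_2$. If
$k$ is odd, then $(bg^{-k})^2=1$, so $b=g^k\notin B$, a contradiction. Hence $k$ is even, and $bg^{-k}$ lies
in the group $A$ of elements of $B$ inverted by $g$. Thus $G=A\rtimes\langle g\rangle$ is scalar.

\medskip
\textit{Step 4: the general case.} We may assume that $G$ is not abelian. Then it contains elements $u\neq1$
and $c$ with $cuc^{-1}=u^\mu$ and $\mu\neq1$. Put $A=\{a\in G\mid cac^{-1}=a^\mu\}$, a closed subset of $G$.
Let $K$ be a finitely generated subgroup containing $u$ and $c$, and write it in scalar form as
$A_K\rtimes\Z_p$. Projecting to $\Z_p$ shows that $A\cap K\subseteq A_K$. In particular $u\in A_K$, so $c$
acts on $A_K$ as $\mu$, and $A\cap K=A_K$. As $K$ is arbitrary, $A$ is an abelian normal subgroup on which
each element of $G$ acts by the same scalar as on $u$. Every finitely generated subgroup of $G/A$ embeds in
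$\Z_p$. Hence $G/A\cong\Z_p$ and $G$ is scalar.
\end{proof}

\subsection{Proof of Theorem A}

By Propositions~\ref{prop:scalar} and~\ref{prop:tf} it remains to treat a pro-$2$ group $G$ with small
torsion and metacyclic two-generated subgroups. If $G$ has no element of infinite order, it is elementary
abelian, so assume that it has one.

By Lemma~\ref{lem:list} an involution $t$ centralizes or inverts each element of infinite order. Suppose
that $t$ inverts $x$ and centralizes $y$, both of infinite order. Then $x$ and $y$ have no common
non-trivial power, so $xy$ has infinite order. As $t(xy)t=x^{-1}y\neq xy$, we get $x^{-1}y=(xy)^{-1}$, that
is, $x$ inverts $y$. The same argument shows that $x^2$ inverts $y$, which is absurd. So $t$ inverts all
elements of infinite order or centralizes all of them.

\medskip
\textit{Case 1: some involution $t$ inverts them all.} Any two elements $x,y$ of infinite order commute.
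This follows from $t(xy)t=(xy)^{-1}$ if $xy$ has infinite order, and from Lemma~\ref{lem:list} otherwise.
So these elements generate an abelian group $B$, and $t\notin B$. All elements outside $B$ are involutions,
and hence they all invert $B$. If $s\notin B$, then $st$ centralizes $B$, so $st\in B$. Thus
$G=B\rtimes\langle t\rangle$. Writing $B=E\times A$, with $E$ the torsion subgroup, we get
$G=E\times(A\rtimes C_2)$.

\medskip
\textit{Case 2: no involution inverts an element of infinite order.} The product of two involutions is
inverted by each of them, so it has order at most $2$. Hence all involutions are central, and together with
$1$ they form a subgroup $E$. The group $G/E$ is torsion-free, so $G/E=\bar A\rtimes\bar C$ is scalar by
Proposition~\ref{prop:tf}. Non-trivial commutators in $G$ have infinite order. Therefore the preimage of
$\bar A$ is abelian, say $E\times A$. If $\bar C=1$ we are done. Otherwise let $g$ lift a generator of
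$\bar C$, acting on $\bar A$ as $\mu$. For $1\neq a\in A$ the group $\langle a,g\rangle$ has dimension two,
so it is torsion-free and meets $E$ trivially. Hence $gag^{-1}=a^\mu$, and
$G=E\times(A\rtimes\langle g\rangle)$. \qed

\section{A Tits alternative at every prime}

\subsection{Two-generated groups}

\begin{lem}\label{lem:two}
Let $K$ be a pro-$p$ group with $d(K)=2$ and non-zero cup product. Then $K$ is metacyclic, or $p=2$ and
$H^1(K)$ has a basis $\chi,\psi$ such that
\begin{equation}\label{eq:deg}
\chi^2\neq0,\qquad\chi\psi=\psi^2=0.
\end{equation}
In the latter case $U=\ker(\chi)$ has $d(U)=2$, and if $U$ is free then $K\cong C_2\amalg\Z_2$.
\end{lem}

\begin{proof}
Let $K=F/R$ be a minimal presentation, so that $H^2(K)\cong\Hom(R,\F_p)^F$. Evaluating cup products at
$r\in R$ gives a skew-symmetric form $b_r$ on $H^1(K)$, and these forms make up a non-zero vector space. If
some $b_r$ is non-degenerate, then $K$ is a quotient of the Demushkin group defined by the single relation
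$r$, so $K$ is metacyclic by Fact~\ref{fact}(b).

Otherwise $p=2$ and every non-zero $b_r$ has the form $\ell\otimes\ell$ for a linear form $\ell$. The sum of
two distinct such forms is non-degenerate. So there is only one of them, which gives \eqref{eq:deg}. By
\eqref{eq:d} we have $d(U)=2$. If $U$ is free, Fact~\ref{fact}(d) shows that the non-free group $K$ is one of
$C_2\times\Z_2$, $C_2\amalg C_2$ and $C_2\amalg\Z_2$. The first two are solvable and so cannot contain $U$.
\end{proof}

\begin{prop}\label{prop:pq}
For a pro-$p$ group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is pairwise quadratic;
\item[(ii)] $G$ has small torsion, and every two-generated subgroup of $G$ is free, metacyclic, or isomorphic
to $C_2\amalg\Z_2$;
\item[(iii)] every two-generated subgroup of $G$ is Bloch-Kato.
\end{itemize}
\end{prop}

\begin{proof}
Assume (i). Then two-generated subgroups with zero cup product are free. A cyclic group of order $p^k>2$ has
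zero cup product, so $G$ has small torsion. By Lemma~\ref{lem:two} it remains to show that $U=\ker(\chi)$ has
zero cup product when $K\leq G$ satisfies \eqref{eq:deg}. Here $H^2(K)$ is spanned by $\chi^2$, so
$\cores\colon H^2(U)\to H^2(K)$ is injective by \eqref{eq:gysin}. Also $H^1(U)$ has a basis $\res\psi,a$ with
$\cores a=\psi$. Now $(\res\psi)^2=0$ and
\[
\cores(a^2)=(\cores a)^2=\psi^2=0,\qquad\cores(a\cdot\res\psi)=\psi^2=0 .
\]
This proves (ii). Next, (ii) implies (iii) by Lemma~\ref{lem:list}, Proposition~\ref{prop:scalar} and
Fact~\ref{fact}(e). Clearly (iii) implies (i).
\end{proof}

\subsection{Proof of Theorem B}

Suppose that $G$ has no non-abelian free subgroup. The group $C_2\amalg\Z_2$ has one. So by
Proposition~\ref{prop:pq}, $G$ has small torsion and all its two-generated subgroups are metacyclic. By
Theorem~A it is extended scalar. The two cases exclude each other because extended scalar groups are
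metabelian. \qed

\section{Hilbert 90 and free pro-$p$ groups}

Throughout this section $S=\Z/p^2$. To prove Theorem~C(i) we write $G=F/R$ and show that $R$ lies in smaller
and smaller open subgroups of the free group $F$. The obstruction at each step is a module which turns out to
be both free and killed by the norm.

\subsection{A criterion for projectivity}

For a finite group $L$ put $N_L=\sum_{g\in L}g$. If $\Delta\cong C_p\times C_p$ and
$\Delta_0,\dots,\Delta_p$ are its subgroups of order $p$, one has the classical identity
\begin{equation}\label{eq:norm}
N_{\Delta_0}+\dots+N_{\Delta_p}=p+N_\Delta .
\end{equation}

Let $B$ be a non-trivial cyclic $p$-group and $Z=\langle z\rangle$ its subgroup of order $p$. The ring
$\cO_B=S[B]/(N_Z)$ is isomorphic to $\Z_p[\zeta]/(p^2)$, where $\zeta$ is a root of unity of order $|B|$. Its
ideals form a chain. So every $\cO_B$-module is a direct sum of cyclic ones, and among these only $0$ and
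$\cO_B$ are free over $S$. Hence
\begin{equation}\label{eq:free}
\text{an $\cO_B$-module which is free over $S$ is free over $\cO_B$.}
\end{equation}
The annihilator of $z-1$ in $\cO_B$ is isomorphic to $\cO_B/(z-1)=\F_p[B/Z]$. For $B=Z$ it is generated by
$p(z-1)^{p-2}$.

\begin{lem}\label{lem:proj}
Let $\Gamma$ be a finite $p$-group and $Z=\langle z\rangle$ a central subgroup of order $p$. Assume that every
elementary abelian subgroup of $\Gamma/Z$ has abelian preimage in $\Gamma$. Let $Y$ be an $S[\Gamma]$-module
such that $N_ZY=0$ and $N_LY$ is free over $S$ for every subgroup $L$ of $\Gamma$. Then $Y^Z$ is a free
$\F_p[\Gamma/Z]$-module.
\end{lem}

\begin{proof}
The module $Y^Z$ is killed by $p$, since $N_ZY=0$. By Fact~\ref{fact}(a) we may assume that $\Gamma/Z$ is
elementary abelian, and so that $\Gamma$ is abelian. Then $\Gamma=B\times L$, where $B$ is cyclic and contains
$Z$, and $L$ is elementary abelian. Now $Y$ is a module over $\Lambda=\cO_B[L]$. It suffices to show that it is
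free over $\Lambda$, because $\Lambda^Z\cong\F_p[\Gamma/Z]$.

The ring $\Lambda$ is finite, local and self-injective. Its socle is generated by $sN_L$, where $s$ generates
the socle of $\cO_B$. Splitting off a free submodule on a maximal independent set, we get $Y=Y_0\oplus Y_1$
with $Y_0$ free and $sN_LY_1=0$. For every subgroup $M\leq\Gamma$ the module $N_MY_1$ is a direct summand of
$N_MY$, so it is free over $S$. We claim that $N_MY_1=0$ for every $M\leq Z\times L$ with $M\cap Z=1$, and we
use descending induction on $|M|$.

If $MZ=Z\times L$, then $N_M\equiv N_L$ modulo $z-1$. As $s(z-1)=0$, the element $s$ kills $N_MY_1$. This
module is free over $\cO_B$ by \eqref{eq:free}, so it is zero.

Otherwise choose $g\in(Z\times L)\smallsetminus MZ$. Multiplying \eqref{eq:norm} for $\langle g,z\rangle$ by
$N_M$ gives
\[
pN_M=\sum_{i=0}^{p-1}N_{\langle M,gz^i\rangle}+N_{MZ}-N_{\langle M,g,z\rangle}.
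\]
The terms of the sum kill $Y_1$ by induction, and the last two terms are multiples of $N_Z$. So the free
$S$-module $N_MY_1$ is killed by $p$, and it is zero. This proves the claim, and $M=1$ gives $Y_1=0$.
\end{proof}

\subsection{Relations and open subgroups}

Let $(G,\theta)$ be $(1,1)$-cyclotomic, and let $G=F/R$ be a minimal presentation. Thus $F$ is a free pro-$p$
group, of any rank, and $R\subseteq\Phi(F)$. We regard $S(1)$ as an $F$-module. For an open subgroup $V$ of $F$
containing $R$, put
\[
Y_V=\image\bigl(\res\colon H^1(V,S(1))\longrightarrow\Hom(R,S(1))\bigr).
\]
All these groups lie in the $F$-module $\Hom(R,S(1))$, and $V$ acts trivially on $Y_V$. We identify $pS(1)$
with the trivial module $\F_p$.

\begin{lem}\label{lem:Y}
Let $U\lhd V$ be open subgroups of $F$ containing $R$.
\begin{itemize}
\item[(a)] $Y_V$ is free over $S$, and $pY_V$ is the image of $H^1(V)$ in $\Hom(R,\F_p)$. Thus $Y_V=0$ if, and
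only if, $R\subseteq\Phi(V)$. If $d(F)$ is finite, $Y_V$ has rank $d(V)-d(V/R)$.
\item[(b)] $Y_V=N_{V/U}Y_U$.
\item[(c)] If $V/U\cong C_p\times C_p$, and $V_0,\dots,V_p$ are the subgroups strictly between $U$ and $V$, then
$pY_U\subseteq Y_{V_0}+\dots+Y_{V_p}$.
\item[(d)] Suppose that $V/U$ is elementary abelian and $Y_V=0$. If $Y_W=0$ for every maximal subgroup $W$ of
$V$ containing $U$, then $Y_U=0$.
\end{itemize}
\end{lem}

\begin{proof}
Since $V$ is free, reduction gives $H^1(V,S(1))/p\cong H^1(V)$, and the description of $pY_V$ follows. Let
$f\in H^1(V,S(1))$ satisfy $pf|_R=0$. The reduction of $f$ vanishes on $R$, so it lies in $H^1(V/R)$. By
hypothesis it lifts to a class $f'\in H^1(V/R,S(1))$. Then $f-f'=pf''$ for some $f''$, and $f|_R=pf''|_R$. So
the elements of $Y_V$ killed by $p$ lie in $pY_V$, which means that $Y_V$ is free. This proves (a).

Corestriction $H^1(U,S(1))\to H^1(V,S(1))$ is onto because $V$ is free, and $\res\circ\cores=N_{V/U}$. This
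gives (b). Part (c) follows from (b), \eqref{eq:norm} and $Y_V\subseteq Y_{V_0}$. Part (d) follows from (a) and
(c) by induction on $|V:U|$.
\end{proof}

If $Y_V=0$, then $H^1(V)=H^1(V/R)$ and transgression is an isomorphism
\begin{equation}\label{eq:tg}
\Hom(R,\F_p)^V\cong H^2(V/R).
\end{equation}
We treat it as an identification. It is compatible with restriction and conjugation.

\begin{lem}\label{lem:cup}
Suppose that $Y_V=0$. Let $0\neq\chi\in H^1(V)$, and put $U=\ker(\chi)$ and $Z=V/U$. Then
\[
(Y_U)^Z=\chi\cup H^1(V/R).
\]
In particular, $Y_U=0$ if $\chi\cup H^1(V/R)=0$.
\end{lem}

\begin{proof}
Let $Z=\langle z\rangle$. By Lemma~\ref{lem:Y} and \eqref{eq:free}, $Y_U$ is a free $\cO_Z$-module. Hence
$(Y_U)^Z=(z-1)^{p-2}pY_U$, and $(z-1)^{p-1}$ kills $pY_U$.

The module $M=(z-1)^{p-2}\F_p[Z]$ is an extension $0\to\F_pN_Z\to M\to\F_p\to0$, whose connecting map is a
non-zero multiple of cup product with $\chi$. Let $f\in H^1(U)$, and let $c\colon V\to\F_p[Z]$ be a cocycle
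corresponding to $f$ under Shapiro's lemma. The augmentation of $c$ is $\psi=\cores f$. For $r\in R$, the
coefficient of $1$ in $c(r)$ is $f(r)$.

The cocycle $c'=(z-1)^{p-2}c$ takes values in $M$ and lifts $\psi$. As $\psi(R)=0$, it maps $R$ into
$\F_pN_Z\cong\F_p$. Compose $c'$ with a continuous section $V/R\to V$ and take the coboundary. This shows that
the transgression of $c'|_R$ is, up to sign, the image of $\psi$ under the connecting map. So it is a fixed
non-zero multiple of $\chi\cup\psi$. On the other hand, reading off the coefficient of $1$ gives
\[
c'|_R=(z^{-1}-1)^{p-2}f|_R=\pm(z-1)^{p-2}f|_R .
\]
As $f$ varies, $f|_R$ runs through $pY_U$ and $\psi$ runs through $H^1(V)$. This proves the equality. The last
assertion holds because a non-zero $S[Z]$-module has non-zero invariants.
\end{proof}

\begin{prop}\label{prop:step}
In Lemma~\ref{lem:cup}, assume in addition that $V$ is normal in $F$, that $\chi$ is $F$-invariant, and that
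\begin{itemize}
\item[(i)] every elementary abelian subgroup of $F/V$ has abelian preimage in $F/U$;
\item[(ii)] $\chi\cup\res\psi=0$ in $H^2(V/R)$ for every $\psi\in H^1(F)$.
\end{itemize}
Then $Y_U=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Y}(a,b) and (i), Lemma~\ref{lem:proj} applies to $\Gamma=F/U$ and $Y=Y_U$. So
$T=\chi\cup H^1(V/R)$ is a free $\F_p[F/V]$-module. For $a\in H^1(V)$ we have
\[
N_{F/V}(\chi\cup a)=\chi\cup\res(\cores a)=0
\]
by (ii). A free module killed by the norm is zero. Hence $T=0$, and $Y_U=0$ by Lemma~\ref{lem:cup}.
\end{proof}

\subsection{The freeness theorem}

We need a series along which condition (i) always holds. The following one is a slight modification of the
lower $p$-central series, and the computation goes back to Lazard \cite{laz}.

\begin{lem}\label{lem:series}
A free pro-$p$ group $P$ of finite rank has a series $\Phi(P)=P_1\supseteq P_2\supseteq\cdots$ of open normal
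subgroups with trivial intersection such that, for every $k\geq1$,
\begin{itemize}
\item[(a)] $P_k/P_{k+1}$ is elementary abelian and central in $P/P_{k+1}$;
\item[(b)] any two elements of $P$ whose $p$th powers lie in $P_k$ commute modulo $P_{k+1}$.
\end{itemize}
The series is preserved by the projections obtained by killing some elements of a basis.
\end{lem}

\begin{proof}
Embed $P$ in $\Z_p\langle\!\langle X_1,\dots,X_d\rangle\!\rangle$ by $x_i\mapsto1+X_i$. Let $\mathfrak m$ be the
maximal ideal, and put $M_j=P\cap(1+\mathfrak m^j)$. Then $M_1=P$, $M_2=\Phi(P)$, $[M_i,M_j]\subseteq M_{i+j}$,
$M_j^p\subseteq M_{j+1}$ and $M_3\subseteq P^{p^2}P'$.

The associated graded ring is the domain $\F_p[\pi]\langle X_1,\dots,X_d\rangle$, where $\pi$ is the class of
$p$. Suppose that $g-1$ has initial form $u$, of degree $j$. Then $g^p-1$ has initial form $\pi u$, except when
$p=2$ and $j=1$. In that case the initial form is $u(\pi+u)$, which is non-zero because $u$ is a linear form in
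the $X_i$. Hence $g^p\in M_k$ implies $g\in M_{k-1}$.

Put $P_1=M_2$, $P_2=P^{p^2}P'$, and $P_k=M_k$ for $k\geq3$. Then (a) and the last assertion are clear. For
$k=1$, (b) holds because $P/P_2$ is abelian. For $k=2$ the elements in question lie in $M_2$, and
$[M_2,M_2]\subseteq P_3$. For $k\geq3$ they lie in $M_{k-1}$, and $2k-2\geq k+1$.
\end{proof}

\begin{thm}\label{thm:free}
If $(G,\theta)$ is $(1,1)$-cyclotomic and the cup product of $G$ is zero, then $G$ is free.
\end{thm}

\begin{proof}
Fix a basis of $F$ converging to $1$. For a finite subset $J$ of the basis, let $F\to P$ be the projection onto
the free pro-$p$ group on $J$, and let $V(J,k)$ be the preimage of $P_k$. The groups $V(J,k)$ decrease as $J$
and $k$ increase, and their intersection is trivial. So it suffices to prove that $R\subseteq\Phi(V(J,k))$ for
all $J$ and $k$. We use induction on $k$, for all $J$ at once.

We have $Y_F=0$. By Lemma~\ref{lem:cup} and the hypothesis, $Y_W=0$ for every maximal subgroup $W$ of $F$. By
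Lemma~\ref{lem:Y}(d) we get $Y_{V(J,1)}=0$, which is the case $k=1$.

Assume the claim for $k$, and put $V=V(J,k)$. Then $R\subseteq\Phi(V)\subseteq V(J,k+1)$. By
Lemma~\ref{lem:Y}(d) it suffices to show that $Y_U=0$ for every maximal subgroup $U=\ker(\chi)$ of $V$
containing $V(J,k+1)$. By Lemma~\ref{lem:series}, $\chi$ is $F$-invariant and condition (i) of
Proposition~\ref{prop:step} holds.

To check condition (ii), let $\psi\in H^1(F)$. There is a finite set $J'\supseteq J$ such that $\psi$ vanishes
on $V'=V(J',k)\subseteq V$. By induction $Y_{V'}=0$. So by \eqref{eq:tg} the restriction
$H^2(V/R)\to H^2(V'/R)$ is injective. It kills $\chi\cup\res\psi$, and therefore this class is zero.
Proposition~\ref{prop:step} now gives $Y_U=0$.
\end{proof}

\subsection{Proof of Theorem C}

Part (i) is Theorem~\ref{thm:free}, and it applies to every subgroup of $G$.

\medskip
\textit{Part} (ii). We verify condition (ii) of Proposition~\ref{prop:pq}. By (i), $G$ has small torsion. By (i)
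and Lemma~\ref{lem:two}, we need only consider $p=2$ and a subgroup $K$ satisfying \eqref{eq:deg}, and show that
$U=\ker(\chi)$ has zero cup product.

By \eqref{eq:eps}, $\varepsilon|_K$ is $\chi$ or $\chi+\psi$. Replacing $\chi$ by $\chi+\psi$ preserves
\eqref{eq:deg}, so we may assume that $\varepsilon|_K=\chi$. Then all elements of $H^1(U)$ have square zero.

Apply Lemma~\ref{lem:Y} to a minimal presentation $K=F/R$. The three maximal subgroups of $F$ have rank $3$, and
$\Phi(F)$ has rank $5$. By \eqref{eq:d}, the kernels of $\chi$, $\chi+\psi$ and $\psi$ in $K$ have $2$, $2$ and
$3$ generators. So the corresponding modules $Y$ have ranks $1$, $1$ and $0$. By Lemma~\ref{lem:Y}(c) the group
$2Y_{\Phi(F)}$ is generated by at most two elements, that is, $5-d(\Phi(K))\leq2$.

On the other hand $\Phi(K)$ is the kernel of $\res\psi\in H^1(U)$, so \eqref{eq:d} gives
$d(\Phi(K))=1+\dim\ann(\res\psi)$. Hence the non-zero class $\res\psi$ annihilates the two-dimensional space
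$H^1(U)$. As squares vanish, the cup product of $U$ is zero.

\medskip
\textit{Part} (iii). If $G$ has no non-abelian free subgroup, then $G=E\times G_0$ is extended scalar by (ii) and
Theorem~B. Suppose that $E\neq1$ and $G\not\cong C_2$. Then $G$ has a subgroup $C_2\times C_2$ or
$C_2\times\Z_2$. Let $t,s$ be the characters of the two factors. Then \eqref{eq:eps} for $t$ forces
$\varepsilon=t$, whereas $s^2\neq ts$. This contradiction shows that $G$ is scalar.

\medskip
\textit{The last assertion.} Let $G=A\rtimes C$ be scalar and let $(G,\theta)$ be 1-smooth, with
$\image(\theta)\subseteq1+4\Z_2$ if $p=2$. Then $G$ is torsion-free, by \eqref{eq:eps} when $p=2$. If $G$ is
procyclic, $\theta$ is injective or trivial, and $G$ is $\theta$-abelian.

Otherwise let $1\neq a\in A$. Let $g$ generate $C$ if $C\neq1$, and let $g\in A$ be independent of $a$ if $C=1$.
Then $K=\langle a,g\rangle$ has $d(K)=2$, and $gag^{-1}=a^\mu$ for some $\mu$. The map $f\mapsto(f(a),f(g))$ on
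cocycles $K\to\Z/p^n(1)$ is onto modulo $p$ by \eqref{eq:h90}, and hence onto. Every such cocycle satisfies
\[
\theta(g)f(a)+(1-\theta(a))f(g)=f(a^\mu).
\]
The values $(0,1)$ and $(1,0)$, for all $n$, give $\theta(a)=1$ and then $\theta(g)=\mu$. So $\theta$ is trivial
on $A$, and $G$ acts on $A$ through $\theta$. Since $\theta|_C$ is injective or trivial, $G$ is $\theta$-abelian.
\qed

\medskip
A pro-$p$ group is \emph{absolutely torsion-free} in the sense of W\"urfel \cite{wu} if all its subgroups have
torsion-free abelianization. Equivalently, it is 1-smooth for the trivial orientation. Theorem~C and
Proposition~\ref{prop:pq} give the following.

\begin{cor}
In an absolutely torsion-free pro-$p$ group, any two elements which do not commute generate a free pro-$p$ group
of rank two.
\end{cor}

\section{The class of Bloch-Kato pro-$p$ groups}

We now prove Theorem~D. The idea is that the second cohomology of every finite cover of the presentation complex
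of $G_w$ is carried by handles.

\begin{prop}
The group $G_w$ is Bloch-Kato.
\end{prop}

\begin{proof}
Let $X$ be obtained by attaching a one-holed torus along its boundary to a wedge of $m$ circles, by means of the
word $w$. Then $G_w$ is the pro-$p$ completion of $\pi_1(X)$. An open subgroup $U$ corresponds to a finite cover
$X_U$. This space is a graph with compact orientable surfaces $\Sigma_j$ attached along their boundaries. Each
$\Sigma_j$ covers the one-holed torus, so it has positive genus by the Riemann-Hurwitz formula.

Choose a one-holed torus $T_j$ in the interior of each $\Sigma_j$, and let $X'$ be the complement in $X_U$ of the
interiors of the $T_j$. Each $\Sigma_j\cap X'$ collapses, starting from $\partial T_j$, onto a graph containing
$\partial\Sigma_j$. So $H^2(X')=0$, with coefficients $\F_p$ throughout.

The quotient $X_U/X'$ is a wedge of tori, one for each $j$. Let $a_j,b_j\in H^1(X_U)$ be the pull-backs of a basis
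of $H^1$ of the $j$th torus. Since $H^2(X_U,X')\to H^2(X_U)$ is onto, the products $a_jb_j$ span $H^2(X_U)$. The
space $H^1(X_U)$ is spanned by the classes $a_j,b_j$ and the subspace $W$ of classes which restrict to zero on all
$T_j$. We have $a_jW=b_jW=0$, because these products come from $H^2(X_U,X'\cup\bigcup_jT_j)=0$. Also
$a_j^2=b_j^2=0$, and classes from different tori have product zero.

These relations and graded commutativity are quadratic, and they imply $a_jb_ju=0$ for all $u\in H^1(X_U)$. So the
algebra defined by the quadratic relations of $H^\bullet(X_U)$ vanishes in degree $3$. As $X_U$ is two-dimensional,
$H^\bullet(X_U)$ is quadratic.

Every class in $H^1(X_U)$ dies in $X_V$ for some open $V\leq U$. Since the ring is generated in degree one, the same
holds in all positive degrees. Thus $\varinjlim_VH^q(X_V)=0$ for $q>0$, and the Cartan-Leray spectral sequence gives
an isomorphism of rings $H^\bullet(U)\cong H^\bullet(X_U)$. Finally, the cohomology of a closed subgroup is the direct
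limit of that of the open subgroups containing it, and a direct limit of quadratic algebras is quadratic.
\end{proof}

\begin{prop}
The group $G=\langle x,y,z\mid[x,y]=z^{p^2}\rangle$ is not $(1,1)$-cyclotomic for any
$\theta\colon G\to(\Z/p^2)^\times$.
\end{prop}

\begin{proof}
Define $e\colon G\to\Z/p^2$ by $e(x)=e(y)=0$ and $e(z)=1$. On the open subgroup $V=e^{-1}(p\Z/p^2)$ the character
$\chi=e/p$ satisfies $\chi(x)=\chi(y)=0$ and $\chi(z^p)=1$. Suppose that a cocycle $f\colon V\to\Z/p^2(1)$ lifts
$\chi$. On $\langle x,y\rangle$ it takes values in the trivial module $p\Z/p^2$, so $f([x,y])=0$. But
$\theta(z^p)=1$, and therefore $f(z^{p^2})=pf(z^p)\neq0$. This is a contradiction.
\end{proof}

These two propositions make up Theorem~D.

\end{document}
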